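# TWO-OSCILLATOR PARAMETRIC GENERATOR OF ROBUST CHAOS: PROOF OF HYPERBOLICITY AND REALIZATION OF ARBITRARY DISSIPATIVE DYNAMICS

Claude

*Autonomous unpublished manuscript*

We consider two oscillators with any distinct frequencies, weak constant losses and one cubic friction term, whose coupling is pumped at the sum and difference frequencies. An explicit sequence of five pulses per period is proved to produce a uniformly hyperbolic Smale-Williams attractor. With other pulse sequences, the Poincaré map approximates any orientation-preserving, volume-contracting embedding of a four-dimensional ball. This characterizes the hyperbolic attractors of the generator, which include solenoids of all degrees, Plykin attractors and Anosov tori. A single oscillator with positive damping has no chaotic hyperbolic attractor.

## Introduction

A parametric pump feeds energy into oscillators by varying a reactive element, so it can sustain motion in a device that has no negative resistance. It is natural to ask how simple such a device can be if it is to generate structurally stable chaos, and which kinds of such chaos it can generate.

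By a *hyperbolic attractor* of a map $\mathbf P$ we mean a transitive, uniformly hyperbolic set $\Lambda=\bigcap_{n\ge0}\mathbf P^n(U)$, where $U$ is compact and $\mathbf P(U)\subset\operatorname{int}U$. Every $C^1$-close map has a hyperbolic attractor with topologically conjugate dynamics [1]. The basic example is the *Smale-Williams attractor of degree* $m$, where $m$ is an integer with $|m|\ge2$. Its dynamics is conjugate to the shift on two-sided sequences of angles satisfying $\vartheta_{n+1}=m\vartheta_n \pmod{2\pi}$.

Kuznetsov [2] proposed to obtain this attractor by multiplying the phase as excitation passes from one oscillator to another. For his pair of van der Pol oscillators, Wilczak [3] gave a computer-assisted proof of hyperbolicity. Solenoids of several degrees were later observed in coupled relaxation self-oscillators [4]. Both systems use negative damping.

Parametric versions use four oscillators [5], two oscillators in 1:2 resonance with switched Q-factors [6], a delay line [7], or a nonlinear string, where stretching factors 3, 5, 7, 9 and 11 were found [8]. The closest work to ours is the scheme of Kuznetsov [9], which has constant losses and is pumped at sum and difference frequencies. It needs three oscillators, two of them tuned to a 1:3 resonance and joined by an additional nonlinear element, and it gives degree $-3$. To our knowledge, the evidence for hyperbolicity in all these parametric schemes is numerical.

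Here we delete the third oscillator and the nonlinear coupling from the model of [9], and prove three statements.

1. The two remaining oscillators still generate the attractor of degree $-3$, at any frequency ratio other than 1 (Theorem 1).
2. With a suitable pump they generate every hyperbolic attractor compatible with volume contraction in their state space (Theorem 2 and its Corollary).
3. The number of passively damped oscillators cannot be reduced further (Theorem 3).

The proof of the second statement uses the saturation method of control theory [10] and approximation by shears [11, 12]. Related results concern control of Hamiltonian, volume-preserving or general diffeomorphisms [13-15], and approximation by affine fields together with one nonlinear field [16]. Our situation differs in that the pump supplies only linear symplectic maps, while the only nonlinearity is a friction, which cannot be reversed.

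## 1. The model equations and the action of the pump pulses

The system is

$$
\begin{aligned}
\ddot x_1+\omega_1^2x_1&=-\alpha_1\dot x_1+u(t)x_2,\\
\ddot x_2+\omega_2^2x_2&=-\alpha_2\dot x_2-\beta\dot x_2^3+u(t)x_1 .
\end{aligned}\tag{1}
$$

Throughout the paper, $\omega_1\ne\omega_2$ and $\beta$ are arbitrary fixed positive numbers, and $\alpha_{1,2}\ge0$ are constants. Put $\Omega_\pm=\omega_2\pm\omega_1$. On $0\le t<T$ the pump is

$$
u=2i\mu\sqrt{\omega_1\omega_2}\,(E-\bar E),\qquad E=F(\mu t)e^{i\Omega_+t}+G(\mu t)e^{i\Omega_-t},\tag{2}
$$

and it is repeated with period $T$. Here $\mu>0$ is small, and the complex envelopes $F,G$ are piecewise constant. During a *pulse* exactly one envelope is nonzero. During a *pause* both vanish.

Introduce complex amplitudes by

$$
x_k=c_k(a_ke^{i\omega_kt}+\bar a_ke^{-i\omega_kt}),\quad
\dot x_k=i\omega_kc_k(a_ke^{i\omega_kt}-\bar a_ke^{-i\omega_kt}),\quad
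c_k=\sqrt{\frac{\mu}{3\beta\omega_2\omega_k}}.\tag{3}
$$

Then $\dot a_k=e^{-i\omega_kt}(\ddot x_k+\omega_k^2x_k)/(2i\omega_kc_k)$ exactly. The pump contributes to $\dot a_1$ and $\dot a_2$, respectively, the terms

$$
\mu(E-\bar E)(a_2e^{i\Omega_-t}+\bar a_2e^{-i\Omega_+t}),\qquad
\mu(E-\bar E)(a_1e^{-i\Omega_-t}+\bar a_1e^{-i\Omega_+t}).
$$

We have $0<|\Omega_-|<\Omega_+$, and each friction term involves only one oscillator. Hence no frequency ratio produces additional resonances. In the slow time $\tau=\mu t$, with $\gamma_k=\alpha_k/(2\mu)$, the averaged equations are

$$
\begin{aligned}
a_1'&=F\bar a_2-\bar Ga_2-\gamma_1a_1,\\
a_2'&=F\bar a_1+Ga_1-\gamma_2a_2-\tfrac12|a_2|^2a_2 .
\end{aligned}\tag{4}
$$

The *area* of a pulse is its envelope multiplied by its duration in $\tau$. An *ideal pulse* is the linear map obtained by solving (4) over the pulse without the dissipative terms. For real areas $s$ and $\theta$, the ideal sum-frequency and difference-frequency pulses are

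$$
\begin{aligned}
S_s(a_1,a_2)&=(a_1\cosh s+\bar a_2\sinh s,\ a_2\cosh s+\bar a_1\sinh s),\\
B_\theta(a_1,a_2)&=(a_1\cos\theta-a_2\sin\theta,\ a_2\cos\theta+a_1\sin\theta).
\end{aligned}\tag{5}
$$

For $\gamma_{1,2}=0$, a pause of length $\tau\ge0$ acts as an amplitude limiter:

$$
N_\tau(a_1,a_2)=\Big(a_1,\ \frac{a_2}{\sqrt{1+\tau|a_2|^2}}\Big).\tag{6}
$$

A *pulse sequence* is a finite composition of maps (6) and ideal pulses with arbitrary complex areas. Let $\mathbf P$ be the Poincaré map of the full equations (1), written in the linear coordinates given by (3) at $t=0$. The following lemma reduces the study of $\mathbf P$ to that of pulse sequences.

**Lemma 1.** *Let $W$ be a pulse sequence, $K\subset\mathbb C^2$ a compact set, $r\ge1$ and $\eta>0$. There are $\mu_*,\gamma_*>0$ with the following property. For each $0<\mu<\mu_*$ there is a periodic pump (2), with the same pulse areas as $W$ and with $\max|u|=O(\mu)$, such that*

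$$\|\mathbf P-W\|_{C^r(K)}<\eta\quad\text{for all }0\le\alpha_{1,2}\le2\mu\gamma_*.$$

*Proof.* Give each pulse the slow duration $h$, keeping its area. In the time $\tau/h$, the dissipative terms of (4) carry a factor $h$. Solutions depend smoothly on parameters. We may therefore fix $h$, and then $\gamma_*$, so small that the evolution map of (4) over the whole sequence is as $C^r$-close to $W$ on $K$ as we wish. Let $\tau_0$ be the total slow duration.

The curve $t\mapsto(e^{i\omega_1t},e^{i\omega_2t})$ is almost periodic. For any $\eta'>0$ there is thus an $L$ such that every interval of length $L$ contains a time $T$ with $|e^{i\omega_kT}-1|<\eta'$ for $k=1,2$. Choose such a $T$ in $[\tau_0/\mu,\ \tau_0/\mu+L]$, and switch the pump off after $\tau_0/\mu$. This adds a pause of slow length at most $\mu L$.

On each stage the exact amplitude equations have the form $\dot a=\mu V(a,t;\gamma)$. The field $V$ is polynomial in $a,\bar a$ and has finitely many harmonics in $t$. Its oscillating part has a bounded primitive $V_1$, and the substitution $a\mapsto a+\mu V_1(a,t;\gamma)$ turns the equations into (4) with a remainder $O(\mu)$. The estimate holds in $C^r$ on compact sets, uniformly for $\gamma_k\le\gamma_*$. So the exact and averaged evolution maps differ by $O(\mu)$ in $C^r(K)$.

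Finally, $\mathbf P(a(0))=(a_1(T)e^{i\omega_1T},a_2(T)e^{i\omega_2T})$. It remains to take $\eta'$, and then $\mu_*$, small. ∎

## 2. The five-pulse scheme and the Smale-Williams attractor

Let $\varepsilon>0$ be small, and define $s$ by $\sinh s=\varepsilon^{-3}$. Consider the following sequence, read from right to left:

$$
W_\varepsilon=
\underbrace{S_{-\varepsilon}\,B_{-3\varepsilon^2/2}}_{\rm IV}\ 
\underbrace{N_{\varepsilon^{-2}}}_{\rm III}\ 
\underbrace{B_{\varepsilon}\,S_{s}}_{\rm II}\ 
\underbrace{N_{\varepsilon^{-10}}\,B_{-\pi/2}\,N_{\varepsilon^{-6}}}_{\rm I}.\tag{7}
$$

Stage I erases almost everything except the phase of the second oscillator. Stage II amplifies the signal and deforms the circle of its possible values into an ellipse. In stage III the limiter acts on this ellipse and creates a third harmonic *of the phase*. This harmonic is still carried at the frequency $\omega_2$, which is why no resonator at a tripled frequency is needed. Stage IV cancels the first harmonics against the copy kept in the linear oscillator.

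To make this precise, write the initial state as $(a_1,a_2)=(a,\tfrac12\varepsilon^2b)$ with $a,b\ne0$, and put $w=b/|b|$. Below, $O(\varepsilon^j)$ denotes $\varepsilon^j$ times a function that is smooth in $(\varepsilon,a,b)$ up to $\varepsilon=0$. All estimates therefore hold with derivatives, on compact subsets of $\{ab\neq0\}$.

*Stage I.* Formulas (5) and (6) give exactly

$$
a_1=\frac{\varepsilon^3b}{\sqrt{|b|^2+4\varepsilon^2}}=\varepsilon^3w+O(\varepsilon^5),\qquad
a_2=-\frac{\varepsilon^5a}{\sqrt{|a|^2+\varepsilon^{10}}}=O(\varepsilon^5).
$$

*Stage II.* Since $\cosh s=\varepsilon^{-3}\sqrt{1+\varepsilon^6}$, the pulse $S_s$ produces $(w,\bar w)+O(\varepsilon^2)$. After $B_\varepsilon$,

$$
a_1=w-\varepsilon\bar w+O(\varepsilon^2),\qquad a_2=\bar w+\varepsilon w+O(\varepsilon^2).
$$

*Stage III.* The pause multiplies $a_2$ by

$$\varepsilon(|a_2|^2+\varepsilon^2)^{-1/2}=\varepsilon-\tfrac12\varepsilon^2(w^2+\bar w^2)+O(\varepsilon^3).$$

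The result is

$$
a_2=\varepsilon\bar w+\tfrac12\varepsilon^2w-\tfrac12\varepsilon^2\bar w^3+O(\varepsilon^3).
$$

*Stage IV.* The first pulse adds $-\tfrac32\varepsilon^2w+O(\varepsilon^3)$ to $a_2$ and changes $a_1$ by $O(\varepsilon^3)$. The second adds to $a_2$ the quantity

$$-\varepsilon\bar a_1+O(\varepsilon^3)=-\varepsilon\bar w+\varepsilon^2w+O(\varepsilon^3).$$

The terms in $w$ and $\bar w$ cancel. This leaves $a_2=-\tfrac12\varepsilon^2\bar w^3+O(\varepsilon^3)$, while $a_1=w+O(\varepsilon)$.

In the coordinates $(a,b)$ we have obtained

$$
W_\varepsilon(a,b)=(w,-\bar w^3)+O(\varepsilon),\qquad w=b/|b|.\tag{8}
$$

The next lemma is a known type of criterion [17, 18]. We include a proof of the version that we need.

**Lemma 2.** *Let $D=S^1\times\{y\in\mathbb R^3:|y|\le\frac12\}$, and let $m$ be an integer with $|m|\ge2$. An embedding $Q$ of $D$ that is sufficiently $C^1$-close to $(\psi,y)\mapsto(m\psi+\mathrm{const},\,0)$ has a Smale-Williams attractor of degree $m$, which attracts all of $D$.*

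*Proof.* Shift $\psi$ to remove the constant, and write $Q=(m\psi+A(\psi,y),\,C(\psi,y))$. On tangent vectors use the norm $\max(|v_\psi|,|v_y|)$. Suppose that $A$, $C$ and their differentials are bounded by $\delta\le\frac14$. Then $Q(D)\subset\operatorname{int}D$. Put $\Lambda=\bigcap_{n\ge 0} Q^n(D)$.

Let $v\neq0$ and $v'=DQ\,v$. If $|v_y|\le|v_\psi|$, then

$$
(|m|-\delta)|v_\psi|\le|v'_\psi|\le(|m|+\delta)|v_\psi|,\qquad |v_y'|\le\delta|v_\psi|.\tag{9}
$$

So this cone is mapped strictly into itself and is expanded. If $|v'_\psi|\le|v'_y|$, then (9) forces $|v_\psi|<|v_y|$, whence $|v'_y|\le\delta|v_y|$. So $DQ^{-1}$ maps the complementary cone strictly into itself and expands it. By the cone criterion [1], $\Lambda$ is uniformly hyperbolic with one unstable direction.

Given a sequence $\vartheta_{n+1}=m\vartheta_n$, $n\in\mathbb Z$, we seek an orbit $(\vartheta_n+\xi_n,y_n)$ in $D$ from the equations

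$$
\xi_n=\frac{\xi_{n+1}-A(\vartheta_n+\xi_n,y_n)}{m},\qquad y_n=C(\vartheta_{n-1}+\xi_{n-1},y_{n-1}).\tag{10}
$$

On bounded sequences with $|y_n|\le\frac12$, the right-hand side is a contraction with constant at most $5/8$. Hence (10) has a unique solution. Its zeroth term depends continuously on $\{\vartheta_n\}$ in the product topology, because the successive approximations converge uniformly and each involves finitely many $\vartheta_n$.

Conversely, take an orbit $(\psi_n,y_n)$ in $\Lambda$. The first equation in (10) has the unique bounded solution

$$\xi_n=-\sum_{j\ge0}m^{-j-1}A(\psi_{n+j},y_{n+j}),$$

and $\vartheta_n=\psi_n-\xi_n$ satisfies $\vartheta_{n+1}=m\vartheta_n$. Since $Q$ is injective, a point of $\Lambda$ determines its whole orbit. We have thus constructed a continuous bijection of compact spaces that conjugates the shift to $Q|_\Lambda$. ∎

**Theorem 1.** *For all sufficiently small $\varepsilon$, the map (7) has a Smale-Williams attractor of degree $-3$. For every $u_0>0$ there are a pump with five pulses per period and $|u|<u_0$, and a number $\alpha_*>0$, such that the Poincaré map of (1) has such an attractor for all $0\le\alpha_{1,2}\le\alpha_*$.*

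*Proof.* Map $D$ into the state space by

$$
a=(1+y_2+iy_3)e^{i\psi},\qquad b=-(1+y_1)e^{-3i\psi}.
$$

This is an embedding. Indeed, $b$ determines $y_1$, and it determines $\psi$ modulo $2\pi/3$. The branch is selected by $|\arg(ae^{-i\psi})|\le\pi/6$, and then $a$ determines $y_2,y_3$.

In these coordinates (8) reads $(\psi,y)\mapsto(\pi-3\psi,0)+O(\varepsilon)$. Lemma 2 applies to $W_\varepsilon$ and to every sufficiently $C^1$-close embedding. Lemma 1 supplies the pump. ∎

By (9), the positive Lyapunov exponent can be made as close to $\ln3$ as desired.

## 3. Synthesis of arbitrary dissipative maps by the pump

Let $K\subset\mathbb R^4$ be a closed ball. Call $f$ a *dissipative embedding* if it is a smooth embedding of a neighborhood of $K$ into $\mathbb R^4$ with $0<\det Df<1$.

**Theorem 2.** *Let $f$ be a dissipative embedding, and let $r\ge1$, $\eta>0$, $u_0>0$. There are a periodic pump (2) with $|u|<u_0$, a number $\alpha_*>0$, and affine coordinates in the state space of (1), such that*

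$$\|\mathbf P-f\|_{C^r(K)}<\eta\quad\text{for all }0\le\alpha_{1,2}\le\alpha_* .$$

Write $a_k=q_k+ip_k$ and $z=(q_1,p_1,q_2,p_2)$. Fix $r$. All limits in this section are in $C^r$ on compact sets.

A smooth map on an open set is *attainable* if, on each compact subset, it is a limit of pulse sequences. Compositions and limits of attainable maps are attainable. A smooth vector field $X$ on an open set is *admissible* if its flow maps $\Phi_X^t$, $t\ge0$, are attainable on their domains. We use five rules.

- **(R1)** A smooth limit of admissible fields is admissible.
- **(R2)** A nonnegative linear combination of admissible fields is admissible.
- **(R3)** If $X$ is admissible and $h,h^{-1}$ are attainable, then the pullback $h^*X$ is admissible.
- **(R4)** If a smooth time-dependent field is admissible at each frozen time, then its forward evolution maps are attainable.
- **(R5)** A field is admissible if it is admissible on each member of an increasing open exhaustion of its domain.

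Rule (R1) is continuous dependence of solutions on the equation. Rule (R2) follows from $(\Phi_X^{t/n}\Phi_Y^{t/n})^n\to\Phi_{X+Y}^t$, and (R4) follows by freezing the time on short intervals. These two approximation schemes converge in $C^r$, as one sees by applying them to the equation together with its variational equations up to order $r$. Rule (R3) holds because $h^*X$ has the flow $h^{-1}\Phi_X^th$. Rule (R5) holds because the orbits of a compact set over a finite time fill a compact set.

We first show that the friction, viewed through strong pulses, yields reversible motions.

**Lemma 3.** *Let $\ell$ be a linear form, $v$ a constant vector with $\ell(v)=0$, and $k\ge7$ an odd integer. Then the fields $\pm\ell(z)^kv$ are admissible on $\mathbb R^4$.*

*Proof. Linear maps.* The ideal pulses with $F=1$, $F=i$, $G=1$, $G=i$ are the flows of the Hamiltonians

$$
q_1p_2+p_1q_2,\qquad p_1p_2-q_1q_2,\qquad q_1p_2-p_1q_2,\qquad -p_1p_2-q_1q_2 .
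$$

These span the four products $q_1q_2$, $q_1p_2$, $p_1q_2$, $p_1p_2$. The Poisson brackets

$$\{q_1q_2,q_1p_2\}=q_1^2,\qquad\{p_1q_2,p_1p_2\}=p_1^2,\qquad\{q_1^2,p_1^2\}=4q_1p_1,$$

and those with the indices exchanged give the remaining quadratic Hamiltonians. Areas of both signs are allowed, and the group $\mathrm{Sp}(4,\mathbb R)$ is connected. Hence each of its elements is a finite product of ideal pulses, and (R3) allows any linear symplectic substitution.

*A reversible cubic field.* By (6), the field $-(q_2^2+p_2^2)(q_2\partial_{q_2}+p_2\partial_{p_2})$ is admissible. Pull it back by $(q_2,p_2)\mapsto(\lambda q_2,p_2/\lambda)$, divide by $\lambda^2$, and let $\lambda\to\infty$. We obtain the admissible field

$$
X_1=-q_2^2(q_2\partial_{q_2}+p_2\partial_{p_2}).\tag{11}
$$

Its pullback by the symplectic map $z\mapsto(q_1,\ p_1-\lambda p_2,\ q_2+\lambda q_1,\ p_2)$ is

$$
-(q_2+\lambda q_1)^2\big[(q_2+\lambda q_1)\partial_{q_2}+p_2\partial_{p_2}+\lambda p_2\partial_{p_1}\big].
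$$

Divide by $|\lambda|^3$ and let $\lambda\to\mp\infty$. The limits are $\pm Z$, where

$$
Z=q_1^3\partial_{q_2}+q_1^2p_2\partial_{p_1}.
$$

Let $\mathcal L$ be the set of fields $Y$ on $\mathbb R^4$ for which both $Y$ and $-Y$ are admissible. It is a closed linear space, it is invariant under $\mathrm{Sp}(4,\mathbb R)$, and it contains $Z$. The field $Z$ is complete, since its flow keeps $q_1$ and $p_2$ constant. Therefore $Y\in\mathcal L$ implies

$$[Z,Y]=(Z\cdot\nabla)Y-(Y\cdot\nabla)Z=\lim_{t\to0}t^{-1}\big((\Phi_Z^t)^*Y-Y\big)\in\mathcal L .$$

*Higher degrees.* Put

$$
Y_{k,c}=q_1^k\partial_{p_2}+c\,q_1^{k-1}q_2\partial_{p_1},\qquad
V_k=q_1^{k-1}q_2\partial_{p_2}+\tfrac{k-1}2q_1^{k-2}q_2^2\partial_{p_1}.
$$

The fields $Y_{k,k}$ and $V_k$ have the Hamiltonians $-q_1^kq_2$ and $-\frac12q_1^{k-1}q_2^2$. Direct differentiation gives

$$
[Z,Y_{k,c}]=(c-1)\,q_1^{k+2}\partial_{p_1},\qquad [Z,V_k]=Y_{k+2,\,k-2}.\tag{12}
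$$

If $q_1^k\partial_{p_1}\in\mathcal L$, then $\mathcal L$ contains all homogeneous Hamiltonian fields of degree $k$. Indeed, the Hamiltonian of this field is a multiple of $q_1^{k+1}$. The symplectic group is transitive on nonzero linear forms, and their $(k+1)$-th powers span the homogeneous polynomials of degree $k+1$.

The pullback of $Z$ by $(q_2,p_2)\mapsto(p_2,-q_2)$ is $Y_{3,-1}$. The first identity in (12) then shows that $\mathcal L$ contains the Hamiltonian fields of degree 5. Applying the same identity successively to $Y_{5,5},Y_{7,7},\dots$, we obtain those of every odd degree $k\ge5$.

By the second identity, for each such $k$ the space $\mathcal L$ contains $Y_{k+2,k-2}$ as well as $Y_{k+2,k+2}$. It therefore contains $Y_{k+2,0}$. Thus $q_1^k\partial_{p_1}$ and $q_1^k\partial_{p_2}$ lie in $\mathcal L$ for all odd $k\ge7$.

Finally, let $\ell,v\neq0$, and write $v$ as the Hamiltonian field of a linear form $-\ell'$. The condition $\ell(v)=0$ means $\{\ell,\ell'\}=0$. If $\ell,\ell'$ are independent, they are the coordinates $q_1,q_2$ of a linear symplectic chart, in which $\ell^kv=q_1^k\partial_{p_2}$. If they are dependent, $\ell^kv$ is a multiple of $q_1^k\partial_{p_1}$ in a symplectic chart with $q_1=\ell$. ∎

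All pulse sequences commute with $z\mapsto-z$. To remove this restriction, we work in the half-space $\Pi=\{p_1>0\}$. In the next two lemmas, $O\subset\Pi$ is an open set diffeomorphic to $\mathbb R^4$.

**Lemma 4.** *Every smooth divergence-free field $X$ on $O$ is admissible.*

*Proof.* By the Poincaré lemma, $i_X\mathrm{vol}=d\sigma$ on $O$. Multiplying $\sigma$ by a cut-off function and using (R5), we may assume that $X$ has compact support in $O$. Extend it by zero to $\Pi$, and then to $\mathbb R^4$ by $X(-z)=-X(z)$.

The extension is odd, has zero divergence, and vanishes near the origin. Its Fourier representation is

$$
X(z)=\int\sin(\xi\cdot z)\,v(\xi)\,d\xi,\qquad \xi\cdot v(\xi)=0,
$$

with $v$ real, smooth and rapidly decreasing.

The Taylor terms of $X$ of degrees 1, 3 and 5 at the origin are zero. So we may replace $\sin x$ in the integral by $\sin x-x+x^3/6-x^5/120$. For each $\xi$, the new integrand is a convergent series of fields from Lemma 3, and hence lies in $\mathcal L$. The integral is a limit of finite Riemann sums, so $X\in\mathcal L$. ∎

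**Lemma 5.** *Every smooth field $X$ on $O$ with $\operatorname{div}X<0$ is admissible.*

*Proof.* Let $\mathcal D$ be the set of smooth functions $\rho$ on $\Pi$ for which some field on $\Pi$ with divergence $-\rho$ is admissible. By Lemma 4 and (R2), every field with this divergence is then admissible.

The set $\mathcal D$ is a convex cone. It is closed, because the field $-\big(\int_0^{q_1}\rho\,dq_1\big)\partial_{q_1}$ depends continuously on $\rho$. Moreover, suppose that $h$ is joined to the identity by a smooth path of volume-preserving diffeomorphisms of $\Pi$. Then $h$ and $h^{-1}$ are attainable, by Lemma 4 and (R4). By (R3), $\rho\in\mathcal D$ implies $\rho\circ h\in\mathcal D$.

The field (11) has divergence $-4q_2^2$, so $q_2^2\in\mathcal D$. Substitute $q_2\mapsto q_2+\lambda\cos(q_1/2)$, divide by $\lambda^2/2$, and let $\lambda\to\infty$. This gives $1+\cos q_1\in\mathcal D$.

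Next, let $\phi$ be a smooth function on $\Pi$ such that $\phi_{q_1}=\partial\phi/\partial q_1$ lies between two positive constants. Then $h_1(z)=(\phi,p_1,q_2,p_2)$ is a diffeomorphism of $\Pi$. So is the map $h_2$ that keeps $q_1,p_1,p_2$ and replaces $q_2$ by

$$\int_0^{q_2}\frac{dq_2}{\phi_{q_1}\circ h_1^{-1}} .$$

The composition $h_2\circ h_1$ preserves volume and has first component $\phi$. The same construction applied to $(1-t)q_1+t\phi$ joins it to the identity. Hence

$$1+\cos\phi\in\mathcal D.\tag{13}$$

Now let $\kappa$ be a real smooth function with compact support in $\Pi$ and $|\kappa|<1$. For $0\le\vartheta\le2\pi$ put

$$
\chi=\lambda q_1+\vartheta,\qquad \phi_\vartheta=\chi-2\arg(1+\kappa e^{i\chi}),\qquad\text{so that}\quad e^{i\phi_\vartheta}=\frac{e^{i\chi}+\kappa}{1+\kappa e^{i\chi}} .
$$

Then

$$\frac{\partial\phi_\vartheta}{\partial q_1}=\lambda\,\frac{1-\kappa^2}{|1+\kappa e^{i\chi}|^2}+O(1),$$

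uniformly in $z,\vartheta,\lambda$. Fix $\lambda$ so large that (13) applies to all $\phi_\vartheta$. The mean value property of the holomorphic function $\zeta\mapsto(\zeta+\kappa)/(1+\kappa\zeta)$ gives

$$
\frac1{2\pi}\int_0^{2\pi}(1+\cos\phi_\vartheta)\,d\vartheta=1+\kappa .
$$

Since $\mathcal D$ is closed and convex, $1+\kappa\in\mathcal D$.

Exhaust $O$ by relatively compact open sets $O'$ diffeomorphic to $\mathbb R^4$. On each $O'$, the positive function $-\operatorname{div}X$ coincides with a positive multiple of some such $1+\kappa$. On $O'$, therefore, $X$ is the sum of an admissible field and a divergence-free field. Lemma 4, (R2) and (R5) complete the proof. ∎

*Proof of Theorem 2.* Center $K$ at the origin, and take a slightly larger concentric closed ball $K'$ in the domain of $f$. Put $J=\det Df$ and $J_t=1-t+tJ$. We construct a path of embeddings from the identity to $f$ whose Jacobian is $J_t$.

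There is a smooth path of embeddings $g_t$ of $K'$ with $g_0=\mathrm{id}$ and $g_1=f$. Indeed, after a translation, the maps $(f(sz)-f(0))/s$ join $f$ to $Df(0)$, and the matrices with positive determinant form a connected set.

The smooth function $\ln\det Dg_t-\ln J_t$ vanishes at $t=0$ and $t=1$. It is therefore at least $-4Mt(1-t)$ for some constant $M$. Replacing $g_t$ by $e^{Mt(1-t)}g_t$, we may assume that $\det Dg_t\ge J_t$.

Write $z=(q_1,z')$ and define $k_t(z)=(\tilde q,z')$ by

$$
\int_0^{\tilde q}\det Dg_t(s,z')\,ds=\int_0^{q_1}J_t(s,z')\,ds .
$$

The solution $\tilde q$ lies between $0$ and $q_1$ and has a positive derivative in $q_1$. So $k_t$ is a smooth family of embeddings of $\operatorname{int}K'$ into itself, and $k_0=k_1=\mathrm{id}$. The maps $f_t=g_t\circ k_t$ satisfy

$$f_0=\mathrm{id},\qquad f_1=f,\qquad \det Df_t=J_t.$$

The sets $f_t(\operatorname{int}K')$ are uniformly bounded. Conjugate the whole path by one translation along $p_1$, so that they all lie in $\Pi$. By the Liouville formula, the velocity field $X_t=(\partial_tf_t)\circ f_t^{-1}$ satisfies

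$$(\operatorname{div}X_t)\circ f_t=\frac{J-1}{J_t}<0 .$$

By Lemma 5 and (R4), the translated copy of $f$ is attainable. Approximate it by a pulse sequence and apply Lemma 1. The translation, together with (3), gives the required affine coordinates. ∎

## 4. Attractors of the generator and the minimal number of oscillators

**Corollary.** *Up to topological conjugacy, the hyperbolic attractors that occur in (1) for some pump and some $\alpha_{1,2}>0$ are exactly the hyperbolic attractors of dissipative embeddings that lie in the interior of their balls. Each of them occurs with an arbitrarily weak pump, for all sufficiently small $\alpha_{1,2}$. They include:*

*(a) the Smale-Williams attractors of all degrees $m$, $|m|\ge2$;*

*(b) all hyperbolic attractors of smooth diffeomorphisms of $\mathbb R^2$ or $\mathbb R^3$, in particular the Plykin attractor [19];*

*(c) a two-dimensional torus carrying the Anosov automorphism $\begin{pmatrix}5&2\\2&1\end{pmatrix}$.*

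*Proof.* The energy in (1) grows at most exponentially, so $\mathbf P$ is an embedding of the whole of $\mathbb R^4$. Its Jacobian is

$$\exp\Big(-\int_0^T(\alpha_1+\alpha_2+3\beta\dot x_2^2)\,dt\Big)\in(0,1).$$

This proves one inclusion. The other follows from Theorem 2 with $r=1$ and structural stability. It remains to construct dissipative embeddings for the three examples.

(a) Let $g:\mathbb C\to\mathbb C$ be smooth, with $g(\zeta)=(\zeta/|\zeta|)^m$ for $|\zeta|\ge\frac14$. The map

$$f(\zeta_1,\zeta_2)=(g(\zeta_1)-\delta\zeta_2,\ \delta\zeta_1)$$

is a diffeomorphism of $\mathbb C^2$ with Jacobian $\delta^4$. In the coordinates $\zeta_1=(1+y_1)e^{i\psi}$, $\zeta_2=y_2+iy_3$, it equals $(m\psi,0)+O(\delta)$ in $C^1(D)$. Apply Lemma 2 with small $\delta>0$.

(b) Take the product of the given diffeomorphism with a linear contraction of the remaining coordinates. Choose the contraction so that the Jacobian lies in $(0,1)$ on a ball containing the attractor.

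(c) Every matrix in $\mathrm{SL}(2,\mathbb Z)$ that is congruent to the identity modulo 2 extends from the standard torus $\mathbb T^2\subset\mathbb R^4$ to a compactly supported diffeomorphism of $\mathbb R^4$ [20]. Compose such an extension with a diffeomorphism that fixes $\mathbb T^2$ pointwise and strongly contracts its small normal discs. For the resulting map $f_0$, the torus is a hyperbolic attractor, and $0<\det Df_0<1$ near it.

Take a ball $K$ containing the torus in its interior. Choose a smooth function $J>0$ such that $J<1$ on $K$, and such that $J-\det Df_0$ has zero integral and compact support in $\mathbb R^4\setminus\mathbb T^2$. This is done by decreasing $\det Df_0$ on $K$, away from the torus, and compensating outside $K$.

Moser's theorem [21] states that two volume forms on a connected manifold, whose difference has compact support and zero integral, are related by a compactly supported diffeomorphism. Applied to $\mathbb R^4\setminus\mathbb T^2$, it gives a diffeomorphism $h$, equal to the identity near the torus, with $\det D(f_0\circ h)=J$. The map $f_0\circ h$ is the required embedding. ∎

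We finally show that one oscillator is not enough, whatever its nonlinearity and pump. The topological ingredient, that such an attractor must separate the plane, goes back to Plykin [19].

**Theorem 3.** *Consider $\ddot x=R(x,\dot x,t)$, where $R$ is periodic in $t$ and smooth apart from finitely many switching times per period. Suppose that $\partial R/\partial\dot x<0$ and that solutions exist for all $t\ge0$. Then every hyperbolic attractor of the Poincaré map is a periodic orbit.*

*Proof.* The Poincaré map $\mathbf P$ embeds $\mathbb R^2$ into itself and strictly decreases area. This excludes an attractor with two unstable directions. An attractor with no unstable direction is a periodic orbit. Suppose that an attractor $\Lambda$ has one unstable direction. Then it contains the unstable curves of its points, which are injectively immersed lines of infinite length.

Assume first that $\mathbb R^2\setminus\Lambda$ is connected. Then $\Lambda$ has arbitrarily small neighborhoods that are finite unions of disjoint closed discs. Extend the unstable line field continuously to such a neighborhood and orient it. This gives a nowhere vanishing vector field on the discs.

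An unstable half-curve repeatedly crosses a short transversal through one of its limit points, always in the same direction. The arc between two consecutive crossings, together with a piece of the transversal, forms a simple closed curve. After the two corners are rounded, its tangent is nowhere opposite to the field. So the field has index 1 along this curve. This is impossible in a disc where the field does not vanish.

Hence the union $H$ of the bounded components of $\mathbb R^2\setminus\Lambda$ is a nonempty bounded open set. The image $\mathbf P(\mathbb R^2)$ is open and simply connected. Its complement in the sphere is therefore connected, contains $\infty$, and misses $\Lambda$. It follows that $H\cup\Lambda\subset\mathbf P(\mathbb R^2)$.

The preimage of a component of $H$ is a bounded connected open set that is disjoint from $\Lambda$ and has its boundary in $\Lambda$. So it is again a component of $H$. Thus $H\subset\mathbf P(H)$, which contradicts the decrease of area. ∎

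## Conclusion

Two parametrically coupled oscillators with constant losses and one cubic friction term suffice to generate uniformly hyperbolic chaos, and a single passively damped oscillator does not. No internal resonance, Q-switching or nonlinear coupling is needed. The five pulses (7) produce the solenoid that was obtained numerically in [9] with three oscillators. Other pulses at the same two frequencies produce every hyperbolic attractor of a dissipative embedding of the four-dimensional ball. In particular, the topological entropy per period, which equals $\ln|m|$ for the solenoids, can be arbitrarily large. All these statements concern the full equations (1), not only the amplitude approximation.

The existence results are asymptotic and require high Q-factors. We have not estimated the admissible losses or the number of pulses needed in Theorem 2, and the attractors are not claimed to attract all initial states. The powers of $\varepsilon$ in (7) were chosen to keep the proof short. Selecting practical values for a circuit remains a separate task.
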